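# The mobility edge of large genus random metric maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Laplacian on a random metric map of large genus $g$ undergoes an Anderson transition at energies of order $(\log g)^{-2/3}$. Below this scale, almost every eigenfunction is concentrated on a single edge. Above it, almost every eigenfunction is spread over at least $g^{1-\varepsilon}$ edges. We also determine the spectral gap and the Lifshitz tail.

## 1. Introduction

A metric map is a graph that cuts an oriented surface into discs, with a length attached to each edge. Barazer, Giacchetto and Liu [BGL] showed that the short cycles of a large genus random metric map follow the same Poisson process as the short geodesics of a Weil–Petersson random surface [MP]. Their Problem 1 asks for a description of the Laplacian spectrum of the map, and for a comparison with the hyperbolic case.

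A typical hyperbolic surface has no non-zero eigenvalue below $1/4-o(1)$ [AnM]. We show that a typical map has many, and that their eigenfunctions fall into two phases.

### 1.1. The results

Fix the number $n$ of faces. Let $\mathbf G_g$ be a metric map of genus $g$ with $n$ faces and total perimeter $12g$, sampled from Kontsevich's measure. For $n=1$ this is the map $\mathbf G_{g,12g}$ of [BGL]. For $n\ge2$ it is $\mathbf G_{g,L}$ with $L$ averaged over the simplex $|L|=12g$ against the volume $V_{g,n}(L)$.

Consider $-d^2/dx^2$ with Kirchhoff vertex conditions. Let $0=\lambda_0<\lambda_1\le\cdots$ be its eigenvalues, and $(\varphi_j)$ a real orthonormal eigenbasis. The *mass* of $\varphi_j$ on a set $A$ is $\int_A\varphi_j^2$. We call $\varphi_j$

- *$\varepsilon$-localised* if some edge carries mass at least $1-\varepsilon$;
- *$\varepsilon$-delocalised* if every union of at most $g^{1-\varepsilon}$ edges carries mass at most $\varepsilon$.

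We write "w.h.p." for "with probability tending to $1$ as $g\to\infty$".

**Theorem A.** *Fix $0<\varepsilon<1/2$ and $K\ge1$. There are $c,C>0$ such that the following holds w.h.p. for any sequence $\lambda=\lambda(g)\le K$.*

1. *If $\lambda\le c(\log g)^{-2/3}$, all but a vanishing proportion of the $\varphi_j$ with $0<\lambda_j\le\lambda$ are $\varepsilon$-localised.*
2. *If $\lambda\ge C(\log g)^{-2/3}$, all but a vanishing proportion of them are $\varepsilon$-delocalised.*

The second result counts the eigenvalues involved.

**Theorem B.** *We have $(\log g)^2\lambda_1\to\pi^2$ in probability. If $\lambda\to0$ and $\liminf\sqrt\lambda\,\log g>\pi$, then w.h.p.*
$$\#\{j:\lambda_j\le\lambda\}=g\,\exp\Big(-\frac{\pi+o(1)}{\sqrt\lambda}\Big).$$

The localised phase thus contains $g^{1-o(1)}$ eigenfunctions, although it occupies no fixed interval of energies.

### 1.2. Related works and proof strategy

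On metric trees, absolutely continuous spectrum is known for weakly disordered lengths [ASW, AISW1], and quantum ergodicity is known on expanders under hypotheses on the limiting Green function [AISW2]. For random regular graphs of fixed degree, bulk universality has recently been obtained without disorder [HHW] and with weak disorder [OAI]. These results concern delocalised regimes at fixed energy.

Coexistence of the two phases has been proved for critical Erdős–Rényi graphs [ADK], whose degrees diverge, and for the Anderson model on regular graphs of large degree [LL], where the mobility edge is inherited from the tree [AL]. In our model the degree is three, there is no adjustable parameter, and the location of the transition depends on the size of the graph. To our knowledge, no transition of this kind had been established. The idea that delocalisation requires a sufficiently large volume is familiar in physics; see [TMS].

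Here is the reason for the exponent. Write $\lambda=k^2$. The edges long enough to resonate at wavenumber $k$ have density $e^{-\pi/k}$. Kirchhoff's condition makes the $\ell^1$ norm of a wave grow like $e^{ck^2d}$ with the distance $d$, until $d\asymp\log g$. A given state therefore resonates with about
$$\exp(-\pi/k+ck^2\log g)$$
others. This number crosses $1$ when $k^3\log g\asymp1$.

Section 3 shows that low eigenfunctions must put mass on long edges. Section 4 proves an $\ell^1$ resolvent bound of order $g^{Ck^2}$, up to logarithms, and combines it with the fractional moment method of Aizenman and Molchanov [AiM]. Section 5 proves a quantitative finite-volume form of the resonant delocalisation of Aizenman and Warzel [AW]. It uses local resampling in the spirit of Bauerschmidt, Huang and Yau [BHY].

### 1.3. Outlook

Theorem A locates the transition up to a constant factor. The heuristic above suggests a sharp threshold at $(\pi\mathfrak h/\log g)^{2/3}$, where $\mathfrak h$ is the asymptotic entropy of Brownian motion on the trivalent tree with exponential lengths. We do not prove this, and we do not treat level statistics.

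Our proofs also use the independence of edge lengths. The case $n\ge2$ with individually prescribed perimeters remains open.

## 2. Background

The letters $c,C$ denote positive constants that may change from line to line. We write $k_j=\sqrt{\lambda_j}$. Wavenumbers stay below a fixed bound, on which constants may depend.

### 2.1. The model

Put $N=4g-4+2n$. The configuration model is a uniform pairing of the $3N$ half-edges of $N$ cyclically ordered trivalent vertices. Let $X$ be this model conditioned to be connected with $n$ faces, with independent $\mathrm{Exp}(1)$ lengths $\ell_e$.

Kontsevich's measure times $dL$ is a constant multiple of Lebesgue measure on the edge lengths [Kon]. Hence $\mathbf G_g$ is $X$ rescaled to total length $6g$, and the scaling factor tends to $1$ in probability. We work with $X$.

The conditioning event has probability at least $N^{-C}$. For $n=1$, apply Stirling's formula to the number $2(6g-3)!/(12^g\,g!\,(3g-2)!)$ of rooted trivalent one-faced maps [WL]. For $n\ge2$, attach $n-1$ loops on stalks.

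There are constants $h_0,C_0>0$ such that the following hold w.h.p.

- **(E1)** Every set $A$ of at most $3N/4$ vertices has edge boundary $|\partial A|\ge h_0|A|$.
- **(E2)** For each fixed $j$, there are $O(\log N)$ cycles with at most $j$ edges.
- **(E3)** The edges incident to a connected vertex set $U$ have total length at most $C_0\max(|U|,\log N)$. Moreover $\sum_e\min(\ell_e,1)\ge N/2$.

Indeed, the first moment bound of [Bol] gives (E1) for sets larger than a constant, with failure probability below any prescribed power of $N$. Connectedness handles the smaller sets. The probability of $\lceil\log N\rceil$ disjoint short cycles is at most $C^{\log N}/\lceil\log N\rceil!$, which gives (E2). Both bounds survive the conditioning. Finally, (E3) follows from Chernoff's bound, since there are at most $NC^j$ connected sets of size $j$.

### 2.2. Scattering matrices

We use the formalism of [KS]. Let $\bar h$ be the half-edge paired with $h$. For $z=k+i\eta$, write a solution of $-\varphi''=z^2\varphi$ along $h$ as $a_he^{izt}+b_he^{-izt}$, where $t$ is the distance from the vertex.

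Kirchhoff's conditions read $b=Sa$. Here $S$ is symmetric, orthogonal and block diagonal, with entries $2/d-\delta_{hh'}$ at a vertex of degree $d$. Compatibility along edges reads $b=D(z)a$, where $D_{h\bar h}=e^{iz\ell_h}$ and the other entries vanish.

For real $\varphi$ and $z=k$, the *amplitude*
$$\mathfrak a_e(\varphi)=(\varphi^2+\varphi'^2/k^2)^{1/2}=2|a_h|$$
is constant along $e$. A normalised non-constant eigenfunction satisfies $\sum_e\ell_e\mathfrak a_e^2=2$.

To *cut* a set $E$ of edges is to replace $D$ by the matrix $D_E$ in which their entries are zero. Put $R^E=(S-D_E)^{-1}$, and let $\Theta^E$ be its restriction to the half-edges of $E$. These symmetric matrices exist for $\eta>0$, and for real $z$ outside a discrete set. They do not depend on the lengths in $E$.

For $u$ supported on $E$, taking norms in $Sa=D_Ea+u$ gives
$$\|\Theta^Eu\|^2+\sum_{f\notin E}(1-e^{-2\eta\ell_f})\,|R^Eu(f)|^2=\|u\|^2. \tag{2.1}$$
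Thus $\Theta^E$ is a contraction, and it is unitary for real $z$.

If $E'$ is disjoint from $E$ and $h\in E$, the identity $R^E=R^{E\cup E'}+R^{E\cup E'}D|_{E'}R^E$ gives
$$\big\|\Theta^{E\cup E'}\delta_h-(\Theta^E\delta_h\oplus0)\big\|\le2\,\|R^E\delta_h\|_{\ell^2(E')}. \tag{2.2}$$

**Lemma 2.1.** *If $X$ and $X'$ differ in $r$ edges and $\eta>0$, then, summing over their common edges,*
$$\sum_e\min(1,\eta\ell_e)\,\|\Theta^e(X)-\Theta^e(X')\|\le Cr.$$

*Proof.* Let $R=R^\emptyset$ and $W=\mathrm{diag}(1-e^{-2\eta\ell_h})$. For $a=RW^{1/2}u$, taking norms gives
$$\|W^{1/2}a\|^2\le2\|W^{1/2}a\|\,\|u\|+\|u\|^2.$$
So $\|W^{1/2}RW^{1/2}\|\le3$. On the common edges, $W^{1/2}(R-R')W^{1/2}$ has rank $O(r)$ and bounded norm, hence trace norm $O(r)$.

With $B=D|_e$ we have $R|_e=(1-\Theta^eB)^{-1}\Theta^e$, and therefore
$$\Theta^e-\Theta'^e=(1-\Theta^eB)\,(R-R')|_e\,(1-B\Theta'^e).$$
Sum over the diagonal blocks. ∎

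### 2.3. Spectral averaging

**Lemma 2.2.** *Fix the graph and all lengths except $\ell_e$. For a Borel set $\mathcal B$ of positive wavenumbers and $t\ge0$,*
$$\int_t^{t+1}\sum_{k_j\in\mathcal B}\mathfrak a_e(\varphi_j)^2\,d\ell_e\le C\int_{\mathcal B}\frac{dk}{k}.$$

*Proof.* The eigenvalues can be arranged in branches analytic in $\ell_e$, and Hadamard's formula reads $dk_j/d\ell_e=-k_j\mathfrak a_e(\varphi_j)^2/2$ [BK, Chapter 3].

For $k$ outside a discrete set, $\det(S-D(k))$ is a non-zero polynomial of degree at most two in $e^{ik\ell_e}$. The multiplicity of $k^2$ is at most the order of vanishing. So boundedly many pairs $(\ell_e,j)$ with $\ell_e\in[t,t+1]$ satisfy $k_j=k$. Now change variables on each branch. ∎

### 2.4. Islands

The following construction is adapted from Virág [Vir]. We write $\nabla_ef$ for the difference of $f$ across $e$.

**Lemma 2.3.** *Let a graph with degrees at most three satisfy (E1), and let $F$ be a set of at most $h_0N/8$ edges. There is a vertex set $I$ such that:*

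1. *each connected component $W$ of $I$ satisfies $|\partial W\cap F|\ge h_0|W|/2$;*
2. *if $0$ is a median of the vertex values of $f$, then $\sum_{v\notin I}f(v)^2\le C\sum_{e\notin F}|\nabla_ef|^2$.*

*In particular, $I=\emptyset$ when $F=\emptyset$.*

*Proof.* Let $I$ maximise $\Phi(A)=\frac{h_0}2|A|-|\partial A\setminus F|$ over $|A|\le3N/4$. The function $\Phi$ is additive over components, so each component of $I$ has $\Phi\ge0$. With (E1), this gives the first claim and $|I|\le N/4$.

Let $A$ be disjoint from $I$, with $|A|\le N/2$. Since $\Phi(I\cup A)\le\Phi(I)$, at least $h_0|A|/2$ edges outside $F$ join $A$ to the complement of $I\cup A$. Integrate this over the level sets of $f_\pm^2$ outside $I$, and apply Cauchy–Schwarz. ∎

## 3. The Lifshitz tail

In this section $k\to0$. Fix $0<\varepsilon_1<1/100$, and call an edge *long* if $\ell_e\ge(1-\varepsilon_1)\pi/k$.

**Lemma 3.1.** *There is $0<\varepsilon_2<\varepsilon_1$ with the following property. Let $\Gamma$ be a finite metric tree with trivalent interior vertices and total length at most $(1+\varepsilon_2)\pi/k$. If $f$ vanishes at its leaves, then*
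$$\int_\Gamma f'^2\ge(1+3\varepsilon_2)\,k^2\int_{\Gamma\setminus\text{long edges}}f^2.$$

*Proof.* If $\Gamma$ has a long edge, the rest has length at most $2\varepsilon_1\pi/k$. The claim then follows from $\max f^2\le(2\pi/k)\int f'^2$.

Otherwise we symmetrise as in [Fri]. Let $f\ge0$ be the first Dirichlet eigenfunction, and $f^*$ its decreasing rearrangement. A level below the value at some interior vertex is attained at least three times. A higher level is attained at least twice on each edge where $f$ exceeds it. So almost every level $t$ is attained at least three times, unless $\{f>t\}$ lies in one edge, in which case it is attained at least twice.

The coarea formula and Cauchy–Schwarz give
$$\int_\Gamma f'^2\ge4\int_0^{(1-\varepsilon_1)\pi/k}(f^{*\prime})^2+9\int_{(1-\varepsilon_1)\pi/k}^{(1+\varepsilon_2)\pi/k}(f^{*\prime})^2,$$
with $f^*$ vanishing at the right endpoint. If $\varepsilon_2=0$ and $9$ is replaced by $4$, the bottom of this form is $k^2$. With $9$ it is strictly larger. Conclude by scaling and continuity in $\varepsilon_2$. ∎

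**Proposition 3.2.** *There is $c=c(\varepsilon_1)>0$ such that w.h.p. the following holds. There is a set $\mathcal H$ of edges of total length at most $k^{-1}Ne^{-(\pi+c)/k}$ such that every $\varphi_j$ with $0<k_j\le k$ has mass at least $c$ on the union of $\mathcal H$ and the long edges.*

*Proof.* Apply Lemma 2.3 to $F=\{e:\ell_e>\delta/k\}$, with $\delta$ small compared with $\varepsilon_2^2$. A *region* is either a component $W$ of $I$ together with its incident edges, or an edge of $F$ with no endpoint in $I$. Its ends outside $I$ are its leaves. Let $\mathcal H$ be the union of the regions that are longer than $(1+\varepsilon_2)\pi/k$ or for which $W$ contains a cycle.

*The size of $\mathcal H$.* A region with $|W|=j\ge1$ has at most $3j$ edges and length at least $h_0\delta j/2k$. By Chernoff's bound, the regions that are too long have expected total length at most
$$CN\sum_{j\ge0}C^j\exp\Big(-\big(1-\tfrac{\varepsilon_2}4\big)\max\Big\{\frac{(1+\varepsilon_2)\pi}{k},\frac{h_0\delta j}{2k}\Big\}\Big)\le CNe^{-(1+\varepsilon_2/2)\pi/k}.$$
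The other regions in $\mathcal H$ have bounded $j$, and each contains a cycle and an edge of $F$. By (E2) there are $O(\log N)$ of them, which is negligible if $1/k\le\sqrt{\log N}$. If $1/k>\sqrt{\log N}$, there are none w.h.p.

*The mass.* Let $\mathcal O$ be the complement of $\mathcal H$ and the long edges. Let $f$ have vertex median zero. Lemma 2.3 gives
$$\sum_{v\notin I}f(v)^2\le C\frac\delta k\int f'^2.$$
It follows that the edges in no region contribute at most $C\delta^2k^{-2}\int f'^2$ to $\int f^2$.

On a region $\Gamma$ outside $\mathcal H$, let $b_\Gamma$ be the maximum of $|f|$ on the leaves, and apply Lemma 3.1 to $(|f|-b_\Gamma)_+$. Since $\sum_\Gamma b_\Gamma^2\,\mathrm{length}(\Gamma)\le C\delta k^{-2}\int f'^2$, the triangle inequality yields
$$\int_{\mathcal O}f^2\le\frac1{(1+\varepsilon_2)k^2}\int f'^2.$$

Take $f=\varphi_j-b$, where $b$ is a median. The function $\varphi_j$ has mean zero, and $\mathcal O^c$ has less than half of the total length. Hence $\int_{\mathcal O}f^2\ge1-2\int_{\mathcal O^c}\varphi_j^2$, and the claim follows. ∎

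Averaging over a connected set of length $1/k$ containing $x$ gives $f(x)^2\le2k\|f\|^2+2k^{-1}\|f'\|^2$. By duality,
$$\sum_{k_j\le k}\varphi_j(x)^2\le4k. \tag{3.1}$$

*Proof of Theorem B.* We may assume $k\ge1/\log N$. By Proposition 3.2, (3.1) and Markov's inequality, w.h.p. at most $Ne^{-(1-2\varepsilon_1)\pi/k}$ indices satisfy $0<k_j\le k$.

Conversely, each edge of length at least $\pi/k$ supports a sine function with Rayleigh quotient at most $k^2$. So, whether or not $k\to0$,
$$\#\{j:0<k_j\le k\}\ge Ne^{-\pi/k}\quad\text{w.h.p., provided }Ne^{-\pi/k}\to\infty. \tag{3.2}$$
Both claims follow, since $\varepsilon_1$ is arbitrary. ∎

## 4. The localised phase

**Proposition 4.1.** *For each $\varepsilon>0$ there is $c>0$ such that, if $k\le c(\log N)^{-1/3}$, then w.h.p. at most $Ne^{-(\pi+c)/k}$ eigenfunctions with $0<k_j\le k$ fail to be $\varepsilon$-localised.*

By Theorem B, we only need wavenumbers $\kappa\in[1/\log N,k]$. Set $\ell_*=\theta/k$, where $\theta$ is a small constant.

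### 4.1. The resolvent without long edges

Consider a graph with $N$ vertices of degree at most three that satisfies (E1) and (E3), possibly with other constants. Suppose all its lengths are at most $\ell_*$.

Put $\lambda=\kappa^2$. Let a continuous function solve $-\varphi''=\lambda\varphi$ on each edge, and let $f$ be its vertex values. The sum of its outgoing derivatives at $v$ is $-Mf(v)$, where $M=\mathcal L-\lambda m$ and
$$\mathcal Lf(v)=\sum_{e=vv'}\frac{\kappa}{\sin\kappa\ell_e}\big(f(v)-f(v')\big),\qquad m(v)=\sum_{h\text{ at }v}\frac{\tan(\kappa\ell_h/2)}{\kappa}\asymp\sum_{h\text{ at }v}\ell_h.$$

**Lemma 4.2.** *For $\theta$ small and $N$ large, with constants independent of $\theta$,*
$$\|M^{-1}\|_{\ell^1\to\ell^1}\le\Lambda:=(\log N)^3N^{C_2k^2},\qquad\sum_vm(v)\,M^{-1}(v,x)^2\le C\ell_*^3.$$

*Proof.* Put $\mu=m+1$ and $\mathcal E(f)=\langle f,\mathcal Lf\rangle$. We regard $m$ and $\mu$ as measures on the vertex set $V$. By (E3), $2\mu(V)\le C_3m(V)$. Set $A=2(C_3+2)$.

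For $f$ with median zero, Lemma 2.3 with $F=\emptyset$ gives
$$\mathcal E(f)\ge\frac c{\ell_*}\sum_vf(v)^2\ge\frac c{\ell_*^2}\,\mu(f^2)\ge2A\lambda\,\mu(f^2), \tag{4.1}$$
once $\theta$ is small.

*Step 1: a well-connected part.* Apply Lemma 2.3 to the edges longer than a large constant $C_4$. Let $\chi$ be the indicator of $V\setminus I$. For $f$ with median zero,
$$\chi(f^2)\le C\mathcal E(f). \tag{4.2}$$

Let $U$ be connected with $|U|\ge\log N$, and let $U'$ be its union with the components of $I$ that meet it. Lemma 2.3(1) and (E3) give $\frac{h_0}2|I\cap U'|\le2C_0|U'|/C_4$. For $C_4$ large, this implies
$$\chi(U)\ge|U|/2\ge c\,\mu(U). \tag{4.3}$$

*Step 2: a weight.* For a large constant $B$, we construct $u$ with
$$\mathcal Lu\ge A\lambda\mu u-B\lambda\chi,\qquad1\le u\le C\sqrt{\log N},\qquad\mu(u)\le2\mu(V). \tag{4.4}$$
The construction is modelled on the divisible sandpile [LP]. Start from $U=\emptyset$ and $u=1$. If the first inequality fails at a vertex, add that vertex to $U$. Then redefine $u$ by requiring equality on $U$ and $u=1$ elsewhere.

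Suppose that the components of $U$ had fewer than $\log N$ vertices before such a step. Afterwards they have at most $3\log N+1$. By (4.1), $\mathcal L-A\lambda\mu$ is positive definite on each of them, so it satisfies the maximum principle. Hence $u$ is well defined and increases.

On a component $W$, the function $w=(u-1)1_W\ge0$ satisfies $(\mathcal L-A\lambda\mu)w\le A\lambda\mu$. Testing against $w$ and using (4.1) gives $\mu(w^2)\le\mu(w)$. Thus both quantities are at most $\mu(W)$.

Also $\sum_W\mathcal Lu\ge0$, because $u\ge1$ on $W$ and $u=1$ on its neighbours. Summing the equation over $W$ therefore gives $B\chi(W)\le2A\mu(W)$. For $B$ large, (4.3) forces $|W|<\log N$. The procedure can thus be continued until it stops, and then (4.4) holds.

*Step 3: an $\ell^p$ estimate.* Write $a^{\langle r\rangle}=|a|^r\operatorname{sgn}a$. For $1<p\le2$, Taylor's formula gives the Stroock–Varopoulos type inequality
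$$p\,a^{\langle p-1\rangle}(a-b)\ge|a|^p-|b|^p+c(p-1)\big(a^{\langle p/2\rangle}-b^{\langle p/2\rangle}\big)^2.$$

Let $Mf=q$, let $b_0$ be a median of $f$, and put $\tilde f=f-b_0$. Since $u\ge1$,
$$\langle u\tilde f^{\langle p-1\rangle},\mathcal L\tilde f\rangle\ge\tfrac1p\langle\mathcal Lu,|\tilde f|^p\rangle+c(p-1)\,\mathcal E(\tilde f^{\langle p/2\rangle}).$$
Take $p=1+C_2\lambda$. For $C_2$ large, (4.2) shows that the last term absorbs the contribution of $-B\lambda\chi$ in (4.4).

Let $\|\cdot\|$ be the norm of $\ell^p(u\mu)$. The equation $\mathcal L\tilde f=\lambda m\tilde f+q+\lambda b_0m$ and Hölder's inequality give
$$(A/2-1)\,\lambda\|\tilde f\|\le(\max u)\|q\|_{\ell^1}+\lambda|b_0|\,\|1\|.$$
Summing $Mf=q$ over $V$ gives $-\lambda m(f)=\sum_v q(v)$. As $\|1\|^p\le C_3m(V)$, it follows that
$$\lambda|b_0|\,\|1\|\le C_3\|q\|_{\ell^1}+C_3\lambda\|\tilde f\|.$$
By the choice of $A$, we obtain $\|f\|\le C\lambda^{-1}\sqrt{\log N}\,\|q\|_{\ell^1}$. The first claim follows from $\|f\|_{\ell^1}\le N^{p-1}\|f\|$.

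*Step 4: the $\ell^2$ bound.* Expand in an $m$-orthonormal eigenbasis $(\psi_i)$ of $m^{-1}\mathcal L$. The constant mode contributes $1/(\lambda^2m(V))=o(1)$. By (4.1), the other eigenvalues satisfy $\sigma_i\ge c\ell_*^{-2}\ge2\lambda$. They contribute at most
$$C\ell_*^2\sum_{i\ge1}\frac{\psi_i(x)^2}{\sigma_i}=C\ell_*^2\sup_{m(\psi)=0}\frac{\psi(x)^2}{\mathcal E(\psi)}\le C\ell_*^3,$$
again by (4.1). ∎

### 4.2. Adding the traps

Call an edge a *trap* if it is longer than $\ell_*$. Define *base lengths* by giving each trap an independent $\mathrm{Exp}(1)$ length conditioned to lie in $[1,2]$, and keeping the other lengths. They inherit (E3).

Given the base lengths, each edge whose base length is in $[1,2]$ is independently a trap, with probability at most $Ce^{-\theta/k}$. The true length of a trap has law $\ell_*+\mathrm{Exp}(1)$.

Let $e$ be neither a loop nor a bridge, and let $x$ be one of its endpoints. If $X$ satisfies (E1), then $X\setminus e$ does too, with $h_0/2$ in place of $h_0$.

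**Lemma 4.3.** *Suppose $k^3\log N\le\theta/(4C_2)$. Condition on the graph and base lengths of $X\setminus e$, assumed to satisfy (E1) and (E3). For almost every $\kappa\in[1/\log N,k]$, the Green function of $X\setminus e$ satisfies*
$$\mathbb P\Big[\int G(x,\cdot\,;\kappa^2)^2>C\ell_*^3\Big]\le e^{-\theta/4k}.$$

*Proof.* For almost every $\kappa$, all inverses below exist almost surely. Let $f$ be the vertex values of the Green function, and $\mathfrak a_j$ its amplitude on a trap $j$. Let $M$ be the operator for the base lengths. Then
$$Mf=\delta_x+\sum_{j\text{ trap}}q_j, \tag{4.5}$$
where $q_j$ is supported on the endpoints of $j$ and $\|q_j\|_{\ell^1}\le C\mathfrak a_j$.

Put $s=1-1/\log N$ and
$$Y=\mathbb E\sum_v|f(v)|^s,\qquad Z=\mathbb E\sum_{j\text{ trap}}\mathfrak a_j^s.$$
Lemma 4.2 gives $\sum_v|M^{-1}(v,v')|^s\le N^{1-s}\Lambda^s\le C\Lambda$ for every $v'$. Hence
$$Y\le C\Lambda(1+Z). \tag{4.6}$$

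Let $f^{(j)}$ be the solution obtained when $j$ is given its base length. The pair $a$ of outgoing coefficients on $j$ solves $(1-e^{i\kappa\ell_j}Q)a=a^\circ$. Here $Q$ is $\Theta^j$ composed with the exchange of the two ends, so it is unitary. Neither $Q$ nor $a^\circ$ depends on $\ell_j$. Comparing the true length with the base length, which lies in $[1,2]$, gives
$$\mathfrak a_j\le\frac{C}{\kappa\,\operatorname{dist}(e^{-i\kappa\ell_j},\operatorname{spec}Q)}\sum_{v\in j}|f^{(j)}(v)|.$$

Given that $j$ is a trap, the phase $\kappa\ell_j$ has density at most $C/\kappa$. So the $s$-th moment of the prefactor is at most $C\kappa^{-2}\log N$. Together with (4.5), this shows by induction on the set of potential traps that $Y$ is finite.

Moreover, $f^{(j)}=f$ when $j$ is not a trap. This event is independent of $f^{(j)}$ and has probability at least $1/2$, so $\mathbb E|f^{(j)}(v)|^s\le2\,\mathbb E|f(v)|^s$. Thus
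$$Z\le C(\log N)^3e^{-\theta/k}\,Y.$$

Our hypothesis gives $\Lambda\le(\log N)^3e^{\theta/4k}$. With (4.6), we get $Y\le C\Lambda$ and
$$\mathbb P\Big[\sum_j\mathfrak a_j>\frac1{\Lambda\log N}\Big]\le C\Lambda^2(\log N)^4e^{-\theta/k}\le\tfrac12e^{-\theta/4k}.$$
Except with probability $O(N^{-2})$, no trap is longer than $\ell_*+3\log N$.

Outside these two events, the traps contribute $O(1)$ to the integral. Also $\|f-M^{-1}\delta_x\|_{\ell^1}=O(1)$ by (4.5). By Lemma 4.2, the other edges contribute at most $Cm(f^2)\le C\ell_*^3$. ∎

*Proof of Proposition 4.1.* Use the notion of long edge from Section 3, with $\varepsilon_1=\theta/8\pi$. By (E1), every bridge lies at bounded distance from a short cycle. So by (E2), w.h.p. no long edge is a loop or a bridge.

Call $\kappa$ *good for $e$* if the Green function of $X\setminus e$ exists at $\kappa^2$ and obeys the bound of Lemma 4.3 at both endpoints of $e$. This does not depend on $\ell_e$.

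Suppose $e$ is long and $k_j\le k$ is good for $e$. Outside $e$, the function $\varphi_j$ is a combination of these two Green functions, with coefficients given by its derivatives at the ends of $e$. Therefore
$$\int_{X\setminus e}\varphi_j^2\le C\theta^3k^{-3}\big(\varphi_j'(0)^2+\varphi_j'(\ell_e)^2\big)\le C\theta^3\int_e\varphi_j^2.$$
The last inequality follows by rescaling an interval of length $1/k$ at each end. For $\theta$ small, $\varphi_j$ is thus $\varepsilon$-localised.

Consequently, the wavenumber of a non-localised eigenfunction is bad for every long edge. Apply Lemma 2.2 on each unit interval of lengths, and then Lemma 4.3. On an event of high probability, the total mass that non-localised eigenfunctions with $0<k_j\le k$ put on long edges has expectation at most
$$N(\log N)^Ce^{-(1-\varepsilon_1)\pi/k}e^{-\theta/4k}\le Ne^{-(\pi+\theta/10)/k}.$$

By (3.1), their total mass on $\mathcal H$ is at most $4Ne^{-(\pi+c)/k}$. By Proposition 3.2, each of them has mass at least $c$ on the union of these two sets. Markov's inequality completes the proof. ∎

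## 5. The delocalised phase

**Proposition 5.1.** *For each $\varepsilon>0$ and $K\ge1$ there are $c,C>0$ such that w.h.p. at most $N^{1-c}$ eigenfunctions with $C(\log N)^{-1/3}\le k_j\le K$ fail to be $\varepsilon$-delocalised.*

For a half-edge $h$ of $e$, the *reflection coefficient* is $w_h=\Theta^e(h,h)$. Put $y(w)=1-|w|^2$. We shall bound $y(w_h)$ from below at $z=k+iN^{-1+\delta}$.

### 5.1. Resonances on finite trees

Take a binary tree with edges at levels $0,\dots,d$ and independent $\mathrm{Exp}(1)$ lengths. Cut the root edge. Terminate each of the $2^d$ leaf edges $v$ by a reflection coefficient $w_v$ in the closed unit disc, independent of the lengths.

Put $x_e=e^{2iz\ell_e}w_e$. For an edge $e$ with children $e',e''$, Kirchhoff's conditions give
$$w_e=F(x_{e'},x_{e''}),\qquad F(x,x')=\frac{3xx'+x+x'-1}{3+x+x'-xx'}.$$
Let $\hat w$ be the value at the root. If the $w_v$ are independent with law $\nu$, denote the law of $\hat w$ by $T^d\nu$.

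Send in a unit wave at the root. The outgoing coefficients are $(S-\hat D)^{-1}\delta_{\rm root}$, where $\hat D$ has the usual block on each interior edge, the entry $x_v$ at each leaf, and $0$ at the root. Let $\alpha_v$ be the modulus of the coefficient entering $v$. As in (2.1),
$$y(\hat w)\ge\sum_v\alpha_v^2\,y(w_v). \tag{5.1}$$

With respect to the uniform law on the circle, the density of $e^{2ik\ell}$ lies between $\beta:=e^{-\pi/k}$ and $C/k$. The upper bound also holds for $e^{ik\ell}$.

**Lemma 5.2.** *For $z=k$, any fixed leaf values, and $t\ge2$,*
$$\mathbb P\big[\|(S-\hat D)^{-1}\|>t\big]\le\frac{C2^d}{kt}.$$

*Proof.* Let $U=(1-1/t)S\hat D$. The Hermitian part of $(1+U)(1-U)^{-1}$ is
$$(1-U^*)^{-1}(1-U^*U)(1-U)^{-1}\ge0.$$
On the event in question, its trace is at least $t/4$.

The diagonal block of $(1+U)(1-U)^{-1}$ at an edge is holomorphic in the phase factor of that edge, and equals the identity when that factor is zero. By the mean value property and the density bound, the expected trace is at most $C2^d/k$. ∎

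**Lemma 5.3.** *Let $z=k$ and $d\ge Ck^{-3}$. Let the leaf values be independent, with a common law on the unit circle. Conditionally on any value of $w_v$,*
$$\mathbb P[\alpha_v\ge3]\ge4\cdot2^{-d}.$$

*Proof.* *Step 1: growth of amplitudes.* The solution is real up to a constant phase. Orient edges away from the root. For each edge, let $A^-$ be the value of $(\varphi^2/2+\varphi'^2/k^2)^{1/2}$ at its start. Let $A^+$ be the value of $(2\varphi^2+\varphi'^2/k^2)^{1/2}$ at its end. Both are within a factor $\sqrt2$ of its amplitude.

Kirchhoff's condition and the triangle inequality in $\mathbb R^2$ give
$$A^+_e\le A^-_{e'}+A^-_{e''}.$$
Along an edge,
$$(A^+)^2-(A^-)^2=\varphi(\ell)^2+\tfrac12\varphi(0)^2\ge\tfrac14(A^-)^2\sin^2k\ell.$$

We have $\mathbb P[|\sin k\ell|<tk]\le Ct$. By a union bound, with probability at least $1/2$ every descending path has $|\sin k\ell|\ge ck$ on at least half of its edges. On this event, the leaf amplitudes below an edge $e_1$ of level one sum to at least $ce^{ck^2d}\mathfrak a_{e_1}$.

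*Step 2: a single path.* Let $e_0,\dots,e_d=v$ be the path to $v$. Define $\gamma_i(x)=e^{2ik\ell_{e_i}}F(x,\tilde x_i)$, where $\tilde x_i$ is the value on the sibling of $e_{i+1}$. These are independent automorphisms of the disc, and they are independent of $x_v$. Conservation of flux identifies $|\gamma_i'|$ with the squared ratio of consecutive amplitudes. Hence
$$\alpha_v^2=|(\gamma_0\circ\gamma)'(x_v)|,\qquad\gamma=\gamma_1\circ\dots\circ\gamma_{d-1}.$$

Let $\tau$ be the hyperbolic distance from $0$ to $\gamma(0)$. On the circle, $|\gamma'|$ is a Poisson kernel with maximum $e^\tau$. So $|\gamma'|^{1/2}$ has average at most $C(1+\tau)e^{-\tau/2}$, and $|\gamma'|\ge c$ on an arc of length $ce^{-\tau/2}$.

By Step 1 and the upper density bound,
$$ce^{ck^2d}\le2^d\,\mathbb E|\gamma'(x_v)|^{1/2}\le\frac Ck\,2^d\,\mathbb E\big[(1+\tau)e^{-\tau/2}\big]\le\frac Ck\big(d\,2^d\,\mathbb Ee^{-\tau/2}+1\big).$$
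The last step separates $\tau\le4d$ from $\tau>4d$.

*Step 3: tuning phases.* Now fix $w_v$. Given $\gamma$, the length of $v$ makes $|\gamma'(x_v)|\ge c$ with probability at least $c\beta e^{-\tau/2}$. This event does not involve $\ell_{e_1}$, so $\gamma(x_v)$ still has conditional density at least $\beta$.

The modulus $|F(0,\tilde x_0)|$ tends to $1$ as $\tilde x_0\to-1$. Hence $|\gamma_0'|$ at $\gamma(x_v)$ exceeds any prescribed constant with conditional probability at least $c\beta^2$. Altogether,
$$2^d\,\mathbb P[\alpha_v\ge3]\ge ce^{-3\pi/k}\,d^{-1}\big(cke^{ck^2d}-1\big).$$
This exceeds $4$ when $d\ge Ck^{-3}$. ∎

The next lemma says that an approximate fixed point of $T$ that absorbs a little must absorb much more.

**Lemma 5.4.** *There is $C_1$ such that the following holds. Let $d\ge C_1k^{-3}$ and $0<\eta,s_0\le e^{-C_1d}$. Let $\nu$ be a law on the closed disc with $\nu(y>s_0)\ge1/2$. Suppose that*
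$$\nu(y>s)\ge T^{d'}\nu(y>2s)-16^{-d} \tag{5.2}$$
*for $d'\in\{d,4d\}$ and $s=s_0,2s_0,4s_0,\dots$. Then $\nu(y\le e^{-C_1d})\le e^{-d}$.*

*Proof.* Put $p=4^{-d}$ and $y_0=2^{-20d}$. We first show that
$$\nu(y>y_0)\ge8^{-d}/2. \tag{5.3}$$

Suppose not. Compare the tree of depth $d$ with the one obtained by replacing $z$ by $k$ and projecting the leaf values radially to the circle. Except with probability $p$, the following all hold: every leaf has $y\le y_0$, every length is at most $2^d$, and the bound of Lemma 5.2 holds with $t=2^{5d}$. The resolvent identity then shows that each $\alpha_v$ changes by less than $1$.

Suppose $\nu(y>s)\ge p$. At each leaf, choose a subevent of $\{y(w_v)>s\}$ of probability exactly $p$, using independent extra randomness. By Lemma 5.3 and Bonferroni's inequality, with probability at least
$$4p-\tfrac12\,4^dp^2-p\ge2p,$$
some leaf has $y(w_v)>s$ and $\alpha_v\ge2$. By (5.1) and (5.2), $\nu(y>2s)\ge p$. Iterating from $s_0$ contradicts $y\le1$. This proves (5.3).

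Now take depth $4d$. By (5.3), some leaf has $y>y_0$, except with probability $\exp(-2^{d-1})$. It remains to bound all the $\alpha_v$ from below.

Follow the vector $(\varphi,\varphi')$ from a leaf up to the root. An edge multiplies its norm by at most $C(1+\ell)e^{\eta\ell}$. A vertex multiplies it by at most $1+2|z|/|1+\tilde x|$, where $\tilde x$ is the value on the sibling edge. These factors are independent. Their square roots have bounded expectation, because $\mathbb P[|1+\tilde x|<t]\le Ct/k$.

A union bound shows that every such product is at most $e^{Cd}$, except with probability $e^{-3d}$. The vector has norm at least $ck$ at the root, and at most $C\alpha_v$ at the start of $v$. So $\alpha_v\ge e^{-Cd}$ for all $v$.

By (5.1), $T^{4d}\nu(y>e^{-Cd})\ge1-2e^{-3d}$. Conclude by (5.2). ∎

### 5.2. The fixed point equation on the map

Fix $\delta\in(0,1/4)$ and put $b=\delta/1000$.

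A *switching* at half-edges $h,f$ replaces $\{h,\bar h\},\{f,\bar f\}$ by $\{h,f\},\{\bar h,\bar f\}$, with fresh lengths. It does nothing if $h,f$ lie on the same edge. The law of $X$ is not invariant under switchings, because of the condition on faces. We first remove this obstacle.

Let $\varrho_t$ be the density, relative to the configuration model, of the pairing after $t$ steps of the lazy uniform switching chain started from $X$. Then $\varrho_t\le N^C$. Let $(\omega,\omega')$ be one step of the stationary chain. By Pinsker's inequality,
$$\mathbb E[\varrho_t\log\varrho_t]-\mathbb E[\varrho_{t+1}\log\varrho_{t+1}]\ge\tfrac12\big(\mathbb E|\varrho_t(\omega)-\varrho_{t+1}(\omega')|\big)^2.$$
The left sides sum to at most $C\log N$. Using laziness to compare $\varrho_{t+1}$ with $\varrho_t$, we find $t\le N^{\delta/4}$ with
$$\mathbb E|\varrho_t(\omega)-\varrho_t(\omega')|\le N^{-\delta/9}. \tag{5.4}$$
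Let $\tilde X$ be the graph at that time. Its lengths are still independent exponentials, independent of the pairing.

Except with superpolynomially small probability, the proportion of edges shorter than $N^{-\delta/4}$ is at most $2N^{-\delta/4}$. Lemma 2.1 then gives the following for $\eta\ge N^{-1+\delta}$:
$$\text{changing }O(N^{\delta/4})\text{ edges changes }\Theta^e\text{ by }O(N^{-\delta/4})\text{ on average over }e. \tag{5.5}$$

Let $\nu$ be the empirical law of the coefficients $w_h$ in $\tilde X$.

**Lemma 5.5.** *Suppose $k\ge1/\log N$, $N^{-1+\delta}\le\eta\le N^{-b}$ and $2\le2^d\le N^{b/100}$. For every $N^{3b}$-Lipschitz function $\psi$ from the closed disc to $[0,1]$,*
$$\mathbb E\,|\nu(\psi)-T^d\nu(\psi)|\le N^{-b/20}.$$
*Moreover, for a uniform half-edge $h$ with edge $e$, we have $\mathbb P[|\Theta^e(h,\bar h)|>N^{-3b}]\le N^{-b/20}$.*

*Proof.* *Step 1: stability of the tree.* Apply Lemma 5.2 with $t=N^{b/4}$, and treat $\eta$ as a perturbation. Except with probability $N^{-b/5}$, the tree resolvent at $z$ has norm at most $2N^{b/4}$. A perturbation of the leaf matrix $\mathrm{diag}(w_v)$ of norm at most $N^{-5b}$, diagonal or not, then changes $\psi(\hat w)$ by at most $N^{-b}$.

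With (5.5), it follows that $\nu(\psi)$ and $T^d\nu(\psi)$ change by $O(N^{-b/5})$ when $O(2^d)$ edges are modified.

*Step 2: resampling.* Choose $h$ uniformly, and explore to depth $d$ from its vertex, away from its edge. Let $h_v$ be the inner half-edges of the leaf edges. Each $h_v$ is uniform, since a fixed sequence of left and right turns is a bijection on half-edges.

The explored part is a tree for all but $N^{2/3}$ choices of $h$, except with probability $\exp(-N^c)$. This follows from Azuma's inequality in the configuration model, and hence holds for $\tilde X$.

Choose independent uniform half-edges $f_v$. Switch at every pair $(h_v,f_v)$ and resample the lengths in the tree. Call the result $X'$. Do nothing if the explored part is not a tree, or if the edges of the $f_v$ are not distinct and disjoint from it.

On pairings with these marks, the operation is an involution, with the old partners $\bar h_v$ as new marks. It is a composition of $2^d$ switchings, each made at a uniform pair. By (5.4), the marked graphs $\tilde X$ and $X'$ have the same law up to total variation $O(2^dN^{-\delta/9})$.

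*Step 3: the boundary values.* Let $E,E'$ be random sets of $O(2^d)$ edges. Suppose that, given the graph and $E$, each member of $E'$ is uniform. Discard the event that $E'$ contains an edge shorter than $N^{-\delta/4}$. By (2.1) and Markov's inequality, the right side of (2.2) is then $O(N^{-\delta/4})$ for every half-edge of $E$, except with probability $O(4^dN^{-\delta/4})$.

Cut the root edge, the leaf edges, and the edges of the $f_v$. Outside the tree, this gives the same graph as the corresponding cuts in $X'$. We apply the preceding observation twice:

- in $\tilde X$, with $E$ the edge of one $f_v$ and $E'$ all the other cut edges;
- in $X'$, with $E$ the root and leaf edges and $E'$ the edges $\{\bar h_v,\bar f_v\}$.

Thus, except with probability $N^{-5b}$, the matrix that terminates the tree in $X'$ is within $N^{-5b}$ of $\mathrm{diag}(w_{f_v}(\tilde X))$, and its coupling to $\bar h$ is at most $N^{-5b}$. With Step 1, this proves the second claim.

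Given $\tilde X$, the values $w_{f_v}(\tilde X)$ are independent with law $\nu$, and the tree has fresh lengths. Put $\Delta=\nu(\psi)-T^d\nu(\psi)$. Steps 1 and 2 give
$$\begin{aligned}\mathbb E\Delta^2&=\mathbb E\big[\Delta\cdot\big(\psi(w_h(\tilde X))-T^d\nu(\psi)\big)\big]\\&=\mathbb E\big[\Delta\cdot\big(\psi(w_h(X'))-T^d\nu(\psi)\big)\big]+O(N^{-b/5}).\end{aligned}$$
By Step 3, the last expectation is also $O(N^{-b/5})$. ∎

### 5.3. Conclusion

*Proof of Proposition 5.1.* We may assume $\varepsilon<1$. Take $\delta=\varepsilon/4$ and $s_0=N^{-2b}$. Let $d=\lfloor c\log N\rfloor$, with $c$ so small that
$$16^d\le N^{b/100},\qquad e^{-C_1d}\ge N^{-b}.$$
If $k\ge C(\log N)^{-1/3}$, then $d\ge C_1k^{-3}$.

Fix such a $k$, and consider the scales $\eta=2^iN^{-1+\delta}\le N^{-b}$. Apply Lemma 5.5 to cutoffs that interpolate between $y=s$ and $y=2s$. A union bound shows that, except with probability $N^{-c}$, (5.2) holds at all these scales.

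At the largest scale, $\nu(y>s_0)\ge1/2$ with at least the same probability. Indeed, if $h$ is not on a loop, some coefficient on the other edges at its vertex has modulus at least $1/3$. By (2.1), $y(w_h)\ge c\eta$ whenever those edges have length at least $1/100$.

Lemma 5.4 now gives $\nu(y\le N^{-b})\le e^{-d}$ at that scale. The coefficient $w_h$ is holomorphic in $z$, so by the Schwarz–Pick lemma, halving $\eta$ decreases $y(w_h)$ by at most a factor $2$. The hypothesis $\nu(y>s_0)\ge1/2$ therefore holds at the next scale. We can iterate down to $\eta=N^{-1+\delta}$.

The second claim of Lemma 5.5 controls the off-diagonal entry of $\Theta^e$, and (5.5) takes us from $\tilde X$ back to $X$. So, for a uniform edge $e$ of $X$ and $\eta=N^{-1+\delta}$,
$$\mathbb P\big[\|\Theta^e(k+i\eta)\|>1-N^{-\delta}\big]\le N^{-c}, \tag{5.6}$$
uniformly in $k$. Call $k$ *bad for $e$* if this event occurs. This does not depend on $\ell_e$.

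Let $a$ be the coefficient vector of $\varphi_j$, so that $\sum_h\ell_h|a_h|^2=1$. With $z=k_j+i\eta$,
$$(S-D_e(z))\,a=D(k_j)|_e\,a+\big(D_e(k_j)-D_e(z)\big)a.$$
Apply $R^e(z)$ and restrict to $e$. By (2.1) and Cauchy–Schwarz, the last term contributes $O(\sqrt\eta)$. Hence, if $k_j$ is not bad for $e$,
$$\mathfrak a_e(\varphi_j)^2\le\frac{C\eta}{(1-\|\Theta^e(z)\|)^2}\le CN^{-1+3\delta}.$$
By (E3), any $g^{1-\varepsilon}$ such edges carry mass $o(1)$.

By Lemma 2.2 and (5.6),
$$\mathbb E\sum_j\ \sum_{e:\ k_j\text{ bad for }e}\ell_e\,\mathfrak a_e(\varphi_j)^2\le N^{1-c},$$
where $j$ runs over the range in the statement. Markov's inequality completes the proof. ∎

*Proof of Theorem A.* Put $k=\sqrt\lambda$. Passing from $\mathbf G_g$ to $X$ multiplies $k$ by $1+o(1)$.

In case (1), Proposition 4.1 leaves at most $Ne^{-(\pi+c)/k}$ exceptions, after decreasing $c$. If $Ne^{-(\pi+c/2)/k}\le1$, there are none. Otherwise (3.2) provides at least $Ne^{-(\pi+c/4)/k}$ eigenfunctions, and the exceptions are negligible.

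In case (2), let $k_0$ be the lower endpoint in Proposition 5.1, and suppose $k\ge2k_0$. By that proposition and Theorem B, there are at most $N^{1-c}+Ne^{-(\pi-o(1))/k_0}$ exceptions. By (3.2), there are at least $Ne^{-2\pi/(3k_0)}$ eigenfunctions in total. The ratio tends to zero. ∎
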